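# Vanishing Basin Crises in a Chaotically Forced Ocean Model: Critical Exponent and Dependence on the Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axelsen, Quinn and Bassom found numerically that a basin of attraction of the chaotically forced Stommel box model can shrink to nothing as the forcing strengthens. They left open why only some forcings do this. We prove that this vanishing basin crisis exists and determine its mechanism and critical exponent. At distance $\delta$ from a non-smooth fold of focus type, the basin has area of order $\delta^\gamma$, where $\gamma$ is explicit and equals $1.383\ldots$ for the standard parameters. The law holds for every forcing signal whose fluctuations are small compared with $\delta$. We then bound, from above and below, the area that remains when chaotic fluctuations destroy the attractor. In the limit of fast forcing, this area tends to zero if all invariant measures of the forcing share one negative mean. For fast forcing by typical orbits on the Lorenz attractor, the basin does not vanish. We also show that attractor merging does not require a forcing with several regimes.

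## 1 Introduction

Stommel's box model [1] describes the temperature and salinity differences $T$ and $S$ between an equatorial and a polar basin. It can support both a thermally driven (TH) state, with $T>S$, and a salinity driven (SA) state, with $T<S$. Following Ashwin and Newman [3], we add a signal $x(t)$ of amplitude $a\ge0$:

$$
\dot T=\xi+ax-T(1+|T-S|),\qquad \dot S=\eta+ax-S(\zeta+|T-S|).\tag{1}
$$

The main example of a signal is the first coordinate of the Lorenz system [2],

$$
\dot x=10(y-x),\qquad \dot y=x(28-z)-y,\qquad \dot z=xy-\tfrac83z .
$$

Axelsen, Quinn and Bassom [4] simulated (1) with $(\xi,\eta,\zeta)=(3,1,0.3)$ and the Lorenz initial state $(1,1,1)$. The SA basin in the $(T,S)$ plane shrank as $a$ increased, and disappeared between $a=0.0159$ and $0.0160$. They named this a *vanishing basin crisis*. It also appeared under Halvorsen forcing, but not under Rössler or four-wing forcing, and they asked for the reason. They further conjectured that the merging of the TH and SA regimes at larger amplitudes needs a forcing attractor with at least two regimes.

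Related work has mostly concerned the location of tipping thresholds. Ashwin, Newman and Römer [5] connect crises of a chaotically forced scalar map to extremal invariant measures of the forcing, and show that its physical Lyapunov exponent stays negative at the crisis. Römer and Ashwin [6] study how the threshold depends on the ratio of timescales, including for a Lorenz-forced Stommel model. The non-smooth fold of the Stommel model is well known [8, 9, 10], and a shrinking basin was seen in another box model in [7]. We know of no earlier proof or scaling law for the crisis of [4].

Section 2 rewrites (1) as a piecewise-linear system, states the scaling law (Theorem 1) and treats merging. Section 3 proves the law by finite-time estimates. Section 4 determines how much of the basin is left at a crisis caused by a chaotic attractor (Theorems 2 and 3). Section 5 lists what remains open. The Appendix contains the perturbation estimates and the facts we need about the Lorenz attractor.

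## 2 Behaviour of the forced model

Throughout we assume $0<\zeta<1$ and $c:=\xi-\eta>\zeta$.

### 2.1 A piecewise-linear form

Put

$$
u=T-S,\quad v=c-T+\zeta S,\quad b=1+\zeta,\quad k_0=\zeta\xi-\eta,\quad k(t)=k_0-(1-\zeta)a\,x(t).
$$

The change to $X=(u,v)$ is affine and invertible. With $e_2=(0,1)$, it turns (1) into

$$
\dot X=N(X)-|u|X+k(t)e_2,\qquad N(u,v)=(v,\,-bv-\zeta u+c|u|).\tag{2}
$$

Eliminating $v=\dot u+u|u|$ gives

$$
\ddot u+(b+3|u|)\dot u+G(u)=k(t),\qquad G(u)=u^3+bu|u|+\zeta u-c|u|.\tag{3}
$$

Let $p>0>-q$ be the roots of $\lambda^2+b\lambda+\zeta-c$, so that $q-p=b$. Then $G$ increases on $u\le0$ and equals $u(u-p)(u+q)$ on $u\ge0$. Its minimum on $u\ge0$ is a value $k_f<0$, attained at some $u_f\in(0,p)$.

For constant $k$, the energy $\frac12\dot u^2+\int_0^u(G-k)$ has derivative $-(b+3|u|)\dot u^2$. Hence every solution converges to an equilibrium. For $k_f<k<0$ there are three: the SA sink in $u<0$, a saddle in $0<u<u_f$, and the TH sink in $u>u_f$. At $k=0$ the SA sink meets the saddle at $X=0$. This is the non-smooth fold.

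We now use the classical Riccati substitution. Set $r=\exp\int_0^t|u|$ and $Y=(d,\dot d)=rX$. Then (2) becomes exactly

$$
\dot r=|d|,\qquad \ddot d+b\dot d+\zeta d-c|d|=k(t)\,r .\tag{4}
$$

In the coordinates $\alpha=\dot d+qd$ and $\beta=pd-\dot d$, for which $\alpha+\beta=(p+q)d$, this reads

$$
\dot\alpha=p\alpha+F,\qquad \dot\beta=-q\beta-F,\qquad F=2c\max(-d,0)+kr.\tag{5}
$$

In $d<0$, the left side of the second equation in (4) is an oscillator. It is underdamped precisely when

$$
4c>(1-\zeta)^2,\tag{F}
$$

and its frequency is then $\varpi=\sqrt{c-(1-\zeta)^2/4}$.

**Lemma 1.**

(i) For $\kappa\in[k_f,0)$ and $u\ge 0$, write $G(u)-\kappa=(u-u_1)(u-u_2)(u+m)$, where $u_1\ge u_f\ge u_2>0$ and $m>0$. In $u>0$, the function $H=\dot u+(u-u_2)(u+m)$ satisfies

$$
\dot H=(u_1-u)H+k-\kappa.\tag{6}
$$

The wedge $W_\kappa=\{u>u_2,\ H>0\}$ is forward invariant while $k(t)\ge\kappa$.

(ii) If (F) fails, a fixed open wedge in $u<0$ with apex $X=0$ is forward invariant while $k(t)\le0$.

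*Proof.* Equation (6) follows from (3) and $b=m-u_1-u_2$. It keeps $H$ positive, and $\dot u=H$ on the line $u=u_2$. This proves (i).

For (ii), factor $\lambda^2+b\lambda+\zeta+c=(\lambda+m_1)(\lambda+m_2)$ with $m_1,m_2>0$. While $d<0$, the function $g=\dot d+m_2d$ satisfies $\dot g+m_1g=kr\le0$. So $\{u<0,\ v+m_2u<0\}$ is forward invariant. ∎

We write $W=W_{k_f}$. A solution in $W$ has tipped to the TH side, and it cannot return while $k\ge k_f$.

### 2.2 The vanishing basin crisis

For a continuous signal $k$, let $B(k)$ be the set of initial states whose solutions have $\limsup_{t\to\infty}u(t)<u_f$. For constant $k\in(k_f,0)$, this is the SA basin together with the stable manifold of the saddle.

We measure a basin by its area $|\cdot|$ in a window $K$, which may be any compact neighbourhood of $X=0$. A basin *vanishes* if this area tends to zero. Unlike [4], we do not also require the basins to be nested.

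Signals are measured in the norm

$$
\|f\|_J=\sup\Big\{\Big|\int_s^tf\Big| : [s,t]\subset J,\ t-s\le1\Big\},\qquad \|f\|=\|f\|_{[0,\infty)} .
$$

This norm is small for rapidly oscillating signals as well as for weak ones. We only consider signals of finite norm. Unless stated otherwise, $C$ denotes positive constants that depend only on $\xi,\eta,\zeta$ and $K$.

**Theorem 1.** Assume (F) and let $\gamma=1+p/q$. There are $\delta_0,\sigma_0,C>0$ such that the following hold for $0<\delta\le\delta_0$.

(a) Suppose $\|k\|_{[0,L]}\le\delta$, where $L\ge C\log(1/\delta)$. Then the initial states in $K$ with $X(L)\notin W$ have area at most $C\delta^\gamma$. In particular, $\|k\|\le\delta$ implies $|B(k)\cap K|\le C\delta^\gamma$.

(b) If $\|k+\delta\|\le\sigma_0\delta$, then $|B(k)\cap K|\ge\delta^\gamma/C$.

(c) If $\limsup_{t\to\infty}\frac1t\int_0^tk>0$, then $B(k)$ is empty.

Together with Lemma 1, this settles the case of constant forcing. The TH basin contains $W$ for all $k>k_f$. If (F) fails, the SA basin contains a fixed wedge for all $k<0$. So *a basin vanishes at a fold exactly when it is the SA basin and (F) holds*.

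For $(\xi,\eta,\zeta)=(3,1,0.3)$, condition (F) holds and

$$
\gamma=1+\frac{\sqrt{8.49}-1.3}{\sqrt{8.49}+1.3}\approx1.383 .
$$

Start the Lorenz system at its equilibrium $(-\sqrt{72},-\sqrt{72},27)$. Then $k=-0.1+0.7\sqrt{72}\,a$. The SA basin has area comparable to $(a_*-a)^\gamma$ as $a\uparrow a_*$, and it is empty for $a>a_*$, where

$$
a_*=\frac1{7\sqrt{72}}\approx0.01684 .
$$

Part (a) uses the signal only for a finite time, so it also applies to chaotic orbits that start near this equilibrium. For each small $\delta$ there is an open set of Lorenz initial states and amplitudes for which all but area $C\delta^\gamma$ of $K$ tips into $W$.

### 2.3 Beyond the crisis

We take merging to mean that every solution keeps visiting both the TH and the SA side.

**Proposition 1.** Suppose there are $\ell,x_0>0$ such that $x\ge x_0$ on arbitrarily late intervals of length $\ell$, and $x\le-x_0$ on other arbitrarily late intervals of length $\ell$. Fix $R>0$. For all sufficiently large $a$, every solution enters both $\{u>R\}$ and $\{u<-R\}$ at arbitrarily late times.

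*Proof.* Fix a nonzero smooth bump $0\le\psi\le1$ and translate it into one of these intervals. Let $\Phi(u)=bu+\frac32u|u|$. Multiplying (3) by $\psi^3$ and integrating by parts gives

$$
\int\psi^3k=\int\big[(\psi^3)''u-(\psi^3)'\Phi(u)+\psi^3G(u)\big].
$$

With $w=\psi u$, the integrand is $w^3+O(1+w^2)$, uniformly in $a$.

If $u\ge-R$ on the interval, the right side is therefore bounded below, independently of $a$. For large $a$ this is impossible on an interval where $x\ge x_0$, since there $k\le k_0-(1-\zeta)ax_0$. The case $u\le R$ and $x\le-x_0$ is symmetric. ∎

The hypothesis holds for any dense forward orbit on an attractor on which $x$ takes both signs. It even holds for a sine wave. The regime-count conjecture of [4] therefore fails at large amplitude.

The sign change cannot be dropped. If $x\le0$ and $k_0\ge k_f$, then no solution leaves $W$ at any amplitude.

## 3 Finite-time analysis

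This section proves Theorem 1. The idea is that a surviving solution needs time $q^{-1}\log(1/\delta)$ to come within $O(\delta)$ of the fold, while areas contract at rate $b$. This gives the area $\delta^2\delta^{-b/q}=\delta^\gamma$.

The field in (2) is locally Lipschitz, with divergence $-b-3|u|$. By Liouville's formula, the time-$t$ map has Jacobian

$$
\exp\Big(-bt-3\int_0^t|u|\Big).\tag{7}
$$

Let $\Gamma=\{u\ge0,\ v=-qu\}$, and let $e_T=(p,p^2)\in W$ be the TH sink for $k=0$.

**Lemma 2.** Assume (F) and $k=0$.

(i) If $d(0)\le0$, then $\alpha(t)\ge|Y(0)|/C$ for some $t\in[0,\pi/\varpi]$.

(ii) Solutions that start on $\Gamma$ satisfy $|X(t)|\le e^{-qt}|X(0)|$. All other solutions converge to $e_T$.

*Proof.* (i) Within half a period, the oscillator reaches $d=0$ with $\dot d\ge0$, and there $\alpha=|Y|$. Meanwhile $|Y|$ has decreased by at most a bounded factor.

(ii) On $\Gamma$ we have $Y(t)=e^{-qt}Y(0)$ and $r\ge1$.

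By (5), $\dot\alpha\ge p\alpha$. If $\alpha$ is ever positive, it grows without bound, and $\dot d=\alpha-qd$ makes $d$ eventually positive. The system is then linear, with $d\sim\mathrm{const}\cdot e^{pt}$ and $r\sim d/p$. Thus $X\to e_T$.

If $\alpha$ is never positive, then (i) shows that either $Y=0$ or $d>0$ for all time. In the second case $\alpha=\alpha(0)e^{pt}$ and $\beta=\beta(0)e^{-qt}$, which forces $\alpha(0)=0$. So $X(0)\in\Gamma$. ∎

**Proof of Theorem 1(a).** Consider a solution that starts in $K$ and has $X(L)\notin W$. By Lemma A(ii) in the Appendix, it is bounded by a constant $C$.

*Step 1: the solution is small.* By Lemma A(iv), for small $\delta_0$ there is a neighbourhood of $e_T$ whose solutions stay in $W$ up to time $L$. Our solution avoids this neighbourhood. We claim that, after decreasing $\delta_0$, there is a constant $t_0$ with

$$
|X(t)|\le p/2\qquad(t_0\le t\le L-t_0).\tag{8}
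$$

Otherwise, by Lemma A(iii), translates of such solutions would converge to a bounded entire solution with $k=0$. It would stay away from $e_T$ and have $|X(0)|\ge p/2$. By Lemma 2(ii) it lies on $\Gamma$, so $|X(0)|\le e^{-qs}|X(-s)|\to0$ as $s\to\infty$. This is a contradiction.

*Step 2: an upper bound on $\alpha$.* Put $L'=L-t_0$. Since $F\ge kr$, equation (5) gives

$$
\alpha(t)\le e^{-p(L'-t)}\alpha(L')-\int_t^{L'}e^{-p(s-t)}k(s)r(s)\,ds .
$$

By (8), for $t\ge t_0$ the weight $e^{-p(s-t)}r(s)/r(t)$ decreases in $s$ and is at most $e^{-p(s-t)/2}$. Applying Lemma A(i) on unit intervals, we obtain

$$
\alpha(t)/r(t)\le C\delta\qquad\big(t_0\le t\le L_1:=L'-\tfrac2p\log(1/\delta)\big).\tag{9}
$$

*Step 3: a lower bound on $u$.* Let $L_2=L_1-\pi/\varpi$, and suppose $u(s)\le0$ at some $s\in[t_0,L_2]$. Normalise so that $r(s)=1$.

On $[s,s+\pi/\varpi]$, the function $r$ is monotone and bounded. Lemma A(i) and Gronwall's inequality show that $Y$ is within $C\delta$ of the solution with $k=0$ and the same value at time $s$. Lemma 2(i) and (9) then give $|X(s)|\le C\delta$. Hence

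$$
u\ge-C\delta\quad\text{on }[t_0,L_2].\tag{10}
$$

*Step 4: decay and area.* Integrate the equation for $\beta$ forwards from $t_0$. The weight $e^{-q(t-s)}r(s)/r(t)$ increases in $s$ and is at most $e^{-q(t-s)}$. So (10) and Lemma A(i) give

$$
|\beta|/r\le C(e^{-qt}+\delta).
$$

Also $\alpha/r=(p+q)u-\beta/r$. Combining these with (9) and (10),

$$
|X(t)|\le C(e^{-qt}+\delta)\qquad(0\le t\le L_2).
$$

Let $t_\delta=q^{-1}\log(1/\delta)$. If the constant in the hypothesis on $L$ is large, then $t_\delta\le L_2$. We obtain $|X(t_\delta)|\le C\delta$ and $\int_0^{t_\delta}|u|\le C$. By (7), the initial states in question have area at most $C\delta^2e^{bt_\delta}=C\delta^\gamma$.

Finally, $B(k)\cap K$ lies in the increasing union over $n$ of the sets of states in $K$ with $X(L)\notin W$ for all $L\ge n$. If $\|k\|\le\delta$, each of these sets has area at most $C\delta^\gamma$. ∎

**Proof of Theorem 1(b).** The rescaled variable $Z=X/\delta$ satisfies

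$$
\dot Z=N(Z)-e_2-\delta|Z_1|Z+\delta^{-1}(k+\delta)e_2 .
$$

The system $\dot Z=N(Z)-e_2$ has a sink at $(-1/(\zeta+c),0)$. By Lemma A(iv), for small $\delta_0$ and $\sigma_0$, this sink has compact neighbourhoods $D\subset D'\subset\{Z_1<0\}$ with the following property: a solution that reaches $\delta D$ remains in $\delta D'$.

It remains to pull $\delta D$ back in time. Let $t_1=q^{-1}\log(\vartheta/\delta)$, where $\vartheta$ is a small constant and $\delta_0<\vartheta$. Solve (4) backwards from $r(t_1)=1$ and $Y(t_1)\in\delta D$. The function $w(s)=e^{-bs/2}d(t_1-s)$ satisfies

$$
w''=\tfrac14(1-\zeta)^2w+c|w|+e^{-bs/2}(kr)(t_1-s).
$$

Along a given solution, the first two terms on the right equal $\sigma(s)w$, where

$$
|\sigma|\le\tfrac14(1-\zeta)^2+c=h^2,\qquad h=q-b/2 .
$$

Let $M(s,s')$ be the propagator of $w''=\sigma w$. In the norm $h|w|+|w'|$ we have

$$
\|M(s,s')\|\le e^{h(s-s')},\qquad \|\partial_{s'}M(s,s')\|\le he^{h(s-s')} .
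$$

As long as $r\ge\frac12$, the function $r$ is monotone with values in $[\frac12,1]$. Duhamel's formula and Lemma A(i) then give $|w|+|w'|\le C\delta e^{hs}$. Therefore

$$
|Y(t_1-s)|\le C\delta e^{qs},\qquad r(t_1-s)\ge1-C\delta e^{qs}\ge1-C\vartheta .
$$

If $\vartheta$ is small, $r$ stays above $\frac12$ on all of $[0,t_1]$, and $X(0)=Y(0)/r(0)$ lies in $K$. So the preimage of $\delta D$ lies in $B(k)\cap K$. By (7), its area is at least $e^{bt_1}\delta^2|D|\ge\delta^\gamma/C$. ∎

**Proof of Theorem 1(c).** Solutions are bounded, so integrating (3) gives $\int_0^tk=\int_0^tG(u)+O(1)$. Since $G\le0$ on $u\le u_f$, no solution can eventually remain in that region. ∎

In $\delta D'$, the Jacobian of (2) is within $O(\delta)$ of a fixed matrix with eigenvalues $-b/2\pm i\varpi$. Both Lyapunov exponents of the trapped solutions are therefore $-b/2+O(\delta)$. The basin can thus vanish without either exponent approaching zero.

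## 4 More general forcing

Let $\theta_t$ be a continuous flow on a compact metric space $\Lambda$, with an ergodic probability measure $\mu$ and a Lipschitz observable $x$. We drive (1) with the signal $x(\theta_{t/\varepsilon}\omega)$. Small $\varepsilon$ means fast forcing, and [4] uses $\varepsilon=1$.

Let $\bar x=\int x\,d\mu$, and let $x_-$ and $x_+$ be the least and greatest means of $x$ over invariant probability measures. Put $\bar k(a)=k_0-(1-\zeta)a\bar x$. We assume $k_f<k_0<0$, so that the unforced model is bistable.

An *SA attractor* is a compact invariant set $A\subset\Lambda\times\{u<u_f\}$ that projects onto $\Lambda$ and uniformly attracts a neighbourhood of itself. Its *fibre basin* $B_a(\omega)$ consists of those $X$ for which the orbit of $(\omega,X)$ tends to $A$. It is contained in $B(k)$.

The crisis amplitude $a_c(\varepsilon)$ is the supremum of those $a$ for which SA attractors exist throughout $[0,a]$. Choose any SA attractor for each $a<a_c$. The area remaining at the crisis is

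$$
\mathcal R(\varepsilon)=\liminf_{a\uparrow a_c}\int|B_a(\omega)\cap K|\,d\mu(\omega).
$$

Our lower bound on $\mathcal R$ requires that a typical past can be joined to a future with lower mean.

**(S)** There are $\lambda>0$ and a point $\omega_*\in\Lambda$, along whose forward orbit $x$ has a mean $x_*<\bar x$, with the following property. For $\mu$-almost every $\omega$ there are $\omega'\in\Lambda$ and $j<\infty$ such that, for all $t\ge0$,

$$
\operatorname{dist}(\theta_{-t}\omega,\theta_{-t}\omega')\le je^{-\lambda t},\qquad \Big|\int_0^t\big(x(\theta_s\omega')-x(\theta_s\omega_*)\big)ds\Big|\le j .\tag{11}
$$

The Appendix verifies (S) for the Lorenz attractor, with $x_*=x_-$, whenever $x_-<0$.

**Theorem 2.** Assume (S). Let $\varepsilon_n\to0$ and $a_n\to a>0$, where $\bar k:=\bar k(a)<0$. Let $A_n$ be SA attractors for $(\varepsilon_n,a_n)$, with fibre basins $B_n(\omega)$. Let $Q$ be a compact subset of the basin of the SA sink $e$ for the constant signal $\bar k$. Then

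$$
\mu\{\omega:Q\subset B_n(\omega)\}\to1 .
$$

The amplitudes $a_n$ may be arbitrarily close to $a_c(\varepsilon_n)$, where averaging alone gives no control. The proof combines averaging with two other standard tools, transport along unstable leaves and the maximal ergodic inequality.

*Proof.* Take a large square in the $(T,S)$ plane that is forward invariant for all $n$ and contains a fixed neighbourhood of every fibre of every $A_n$. The vector fields have a common Lipschitz constant $L_0$ on it.

*Step 1: averaging.* Each $A_n$ carries an invariant probability measure $\nu_n$ that projects to $\mu$. By Birkhoff's theorem, for almost every $\omega$ the signals tend to $\bar k$ in the norm $\|\cdot\|_{[0,t]}$, for every $t$.

By Lemma A(iii) and dominated convergence, any limit $\bar\nu$ of the $X$-marginals of $\nu_n$ is invariant for the constant signal $\bar k$. Since the energy decreases, $\bar\nu$ is supported on equilibria. It gives no mass to $\{u>u_f\}$.

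*Step 2: there is no mass at the saddle.* Suppose $\bar\nu$ charges an equilibrium $e'\ne e$. Then $\bar k\ge k_f$, and $e'$ has $u=u_2$ in the notation of Lemma 1 with $\kappa=\bar k$.

Let $\Lambda_j$ be the closed set of $\omega$ for which (11) holds with some $\omega'$. Fix $j$ with $\mu(\Lambda_j)>1-\bar\nu\{e'\}$. Along a subsequence there are then points $(\omega_n,X_n)\in A_n$ with $\omega_n\in\Lambda_j$ and $X_n\to e'$. Let $\omega_n'$ be given by (11), and let $X_n(\cdot)$ be the entire solution through $(\omega_n,X_n)$.

Start a second solution at time $-t$ from $X_n(-t)$, but drive it with $\omega_n'$. By Gronwall's inequality, for large $n$ its distance from $X_n$ at time $0$ is at most a constant times

$$
\int_0^\infty e^{L_0s}\,je^{-\lambda s/\varepsilon_n}\,ds=O(\varepsilon_n).
$$

As $t\to\infty$, its starting point $(\theta_{-t/\varepsilon_n}\omega_n',X_n(-t))$ approaches $A_n$. By uniform attraction, so does its position at time $0$. Taking a limit, we obtain points $(\omega_n',X_n')\in A_n$ with $X_n'\to e'$.

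By (11), the forward signals of $\omega_n'$ tend to the constant $k_*=k_0-(1-\zeta)ax_*>\bar k$, in the norm $\|\cdot\|_{[0,t]}$ for every $t$. Hence the solution from $e'$ with signal $k_*$ remains in $u\le u_f$ for all $t\ge0$.

This solution starts with $H=0$, and by (6) it enters $W_{\bar k}$ immediately. Since $u\le u_f\le u_1$, we get $\dot H\ge k_*-\bar k>0$ for all later time. This contradicts boundedness. So the marginals converge to the point mass at $e$.

*Step 3: contraction.* The forcing is additive, so it cancels in the difference of two solutions with the same signal. The sink $e$ lies off the line $u=0$. Choose an adapted Euclidean norm and $\rho,\kappa_0>0$ such that any two solutions in the $2\rho$-ball about $e$ contract at rate $\kappa_0$.

Let $\chi$ be the indicator function of $\{|X-e|\ge\rho/2\}$. There is a constant $L_*>0$ such that, if $X$ is a solution in $A_n$ and $|X'-X|<\rho$, then

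$$
\tfrac{d}{dt}\log|X'-X|\le-\kappa_0+L_*\chi(X).
$$

By Step 2, $\int\chi\,d\nu_n\to0$. By the maximal ergodic inequality, a set of $\nu_n$-measure tending to $1$ consists of points with

$$
\chi(X)=0\qquad\text{and}\qquad L_*\int_0^t\chi\le\kappa_0t/2\quad\text{for all }t>0 .
$$

For such a point, every state within $\rho/2$ of $e$ converges to its orbit. So, with $\mu$-probability tending to $1$, $B_n(\omega)$ contains the closed $\rho/4$-ball about $e$.

The constant signal $\bar k$ carries $Q$ into the $\rho/8$-ball in some fixed time. Lemma A(iii) and the invariance of $\mu$ complete the proof. ∎

**Theorem 3.** Assume (F).

(a) Suppose $\bar x<0$, and let $s(\varepsilon)=|\bar x|^{-1}\sup_\omega\|x(\theta_{\cdot/\varepsilon}\omega)-\bar x\|$. There is $s_0>0$ such that, for every $\varepsilon$ with $s(\varepsilon)\le s_0$,

$$
\mathcal R(\varepsilon)\le C\,s(\varepsilon)^\gamma .
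$$

Moreover, $\limsup_{\varepsilon\to0}s(\varepsilon)\le(x_+-x_-)/|\bar x|$.

(b) Suppose (S) holds with $x_*<0$. Then $a_c(\varepsilon)\le k_0/((1-\zeta)x_*)$ for every $\varepsilon$, and

$$
\liminf_{\varepsilon\to0}\mathcal R(\varepsilon)\ge\frac{\Delta^\gamma}{C},\qquad\Delta=\min\Big\{1,\frac{\bar x-x_*}{|x_*|}\Big\}.
$$

If $K$ is forward invariant for $a\le a_c$, as any large square is, then for each sufficiently small $\varepsilon$ the basin fails to vanish for $\mu$-almost every $\omega$.

*Proof.* (a) Let $\delta=-\bar k(a)$ and $s=s(\varepsilon)$. If $\delta<0$, Theorem 1(c) applied to a typical $\omega$ excludes an SA attractor. If $\delta\ge0$, then $\|k+\delta\|\le|k_0|s$.

An SA attractor exists whenever $\delta>0$ and $\sigma_0\delta\ge|k_0|s$. For $\delta\le\delta_0$, it comes from the trapping set $\delta D$ of Section 3. For $\delta\in[\delta_0,|k_0|]$, it comes from Lemma A(iv) and compactness, provided $s_0$ is small.

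So at the crisis $0\le\delta\le|k_0|s/\sigma_0$, and hence $\|k\|\le Cs$. Theorem 1(a) gives the bound.

For the last assertion, time averages of $x$ over long intervals approach $[x_-,x_+]$ uniformly in $\omega$. This holds because limits of empirical measures are invariant.

(b) The bound on $a_c$ is Theorem 1(c) applied to $\omega_*$. By Lemma A(iv), $a_c$ is also bounded below by a positive constant independent of $\varepsilon$. For amplitudes between these bounds, $\bar k\le-|k_0|\Delta$.

For a constant signal $\bar k\in[-\delta_0,0)$, the SA basin has area at least $|\bar k|^\gamma/C$ in $K$, by the proof of Theorem 1(b).

For $\bar k\le-\delta_0$, the SA basin contains a fixed ball about $X=0$. To see this, choose $u_0>0$ with $G\ge-\delta_0/2$ on $[0,u_0]$. The potential energy at $u_0$ is at least $|\bar k|u_0/2$, which exceeds the energy on a small ball chosen independently of $\bar k$. Solutions from that ball stay in $u<u_0$, where the SA sink is the only equilibrium.

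Now choose $\varepsilon_n\to0$ realising the lower limit of $\mathcal R$. Choose $a_n<a_c(\varepsilon_n)$ within $1/n$ of the crisis, with mean area within $1/n$ of $\mathcal R(\varepsilon_n)$. Theorem 2, applied along a subsequence on which $a_n$ converges, gives the stated bound.

Finally, fix $\varepsilon$ with $\mathcal R(\varepsilon)>0$ and a sequence $a_i\uparrow a_c$. By Fatou's lemma, the set of $\omega$ with $\limsup_i|B_{a_i}(\omega)\cap K|>0$ has positive measure. This set is forward invariant, by (7) and the invariance of $K$. By ergodicity it has full measure. ∎

Theorem 3 separates two cases. If $x_-=x_+<0$, the remaining area tends to zero with $\varepsilon$. An example with chaotic forcing is the observable $y-x-1=\dot x/10-1$ on the Lorenz attractor, for which $\mathcal R(\varepsilon)=O(\varepsilon^\gamma)$. If instead (S) holds with $x_*<0$, a rare episode of the forcing destroys the attractor while its basin still has positive area.

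For the usual Lorenz signal, $\bar x=0$ and $x_-=-x_+$ by symmetry. If $x_-<0$, then Theorem 3(b) applies. Theorem 2 says more: just before the crisis, the basin contains any given compact part of the *unforced* basin, with probability tending to $1$ as $\varepsilon\to0$. Computed periodic orbits indicate that $x_-<0$ (see [6]), but we do not prove this. If $x_-=0$, Lemma A(iv) shows that fast forcing causes no crisis in any bounded range of $a$.

Only a negative sustained value of $x$ moves $k$ towards the non-smooth fold. Averaging the equations of the four forcing systems in [4] gives the following signs, where $\langle\cdot\rangle$ denotes an invariant mean.

| Forcing | Mean of $x$ | Vanishing basin in [4] |
|---|---|---|
| Halvorsen, cyclically symmetric measure | $-\langle x^2\rangle/9.27<0$ | yes |
| Rössler, any measure in $z>0$ | $0.2\langle z\rangle>0$ | no |
| Four-wing, symmetric measure | $0$ | no |
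| Lorenz, physical measure | $0$ | yes, from $(1,1,1)$ |

In simulations, the Lorenz orbit of $(1,1,1)$ circles the equilibrium with $x=-\sqrt{72}$ many times before it leaves that wing. Its reported threshold is within 6% of $a_*\approx0.01684$. All four observations are therefore consistent with our theorems, with the Lorenz case arising from an initial transient. This comparison is an interpretation, since we have not checked our constants against those particular runs.

## 5 Conclusion

A sustained forcing makes the SA basin vanish by driving the model into a non-smooth fold of focus type. The area follows the power law of Theorem 1, with exponent $1+p/q$, until the distance to the fold is comparable with the fluctuations. Theorem 3 bounds the area left at the crisis. For fast forcing by typical orbits on the Lorenz attractor, the basin does not vanish.

Theorem 1, Proposition 1 and Theorem 3(a) need no separation of timescales. Our proof of non-vanishing does require small $\varepsilon$, and the case of typical Lorenz orbits at $\varepsilon=1$ remains open. The examples in [4] with negative $\zeta$ also lie outside our hypotheses.

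## Appendix

### A.1 Perturbation estimates

**Lemma A.**

(i) If $J$ has length at most $1$, then $|\int_Jwf|\le(\sup_J|w|+\operatorname{Var}_Jw)\|f\|_J$.

(ii) Solutions of (2) from a bounded set are uniformly bounded while $\|k\|$ is bounded.

(iii) On a time interval $J$ of bounded length, two bounded solutions with signals $k$ and $\tilde k$ differ by at most a constant times the sum of their initial distance and $\|k-\tilde k\|_J$.

(iv) Let $e$ be a sink and $D'$ a neighbourhood of it. There is a compact neighbourhood $D$ of $e$ whose solutions stay in $D'$ under every perturbation by a uniformly small Lipschitz field and a signal of small norm. If the signal is generated by $\Lambda$, then $\Lambda\times D$ contains an attractor that projects onto $\Lambda$.

*Proof.* Part (i) is integration by parts.

For (ii), equation (1) gives

$$
T(t)=w(0)T(0)+\int_0^tw(s)(\xi+ax(s))\,ds,\qquad w(s)=\exp\Big(-\int_s^t(1+|u|)\Big).
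$$

The weight is monotone and at most $e^{-(t-s)}$, so (i) bounds $T$. The same argument bounds $S$, because $\zeta>0$.

Part (iii) is Gronwall's inequality applied to the integral form of (2).

For (iv), choose $D$ and $\tau$ so that the unperturbed flow keeps $D$ in the interior of $D'$ for $t\in[0,2\tau]$, and maps it into the interior of $D$ for $t\in[\tau,2\tau]$. By the argument for (iii), both properties survive small perturbations. Iterating them proves the first claim. The limit set of $\Lambda\times D$ is the required attractor. ∎

### A.2 Property (S) for the Lorenz attractor

We use the following results of Tucker [11], in the form given in [12, §2] and [13, §2].

- The attractor $\Lambda$ contains the origin and has a unique physical measure $\mu$, which is ergodic.
- A cross-section is foliated by exponentially contracting strong stable leaves. The quotient of the return map is a map $f:[-1,1]\setminus\{0\}\to(-1,1)$. The leaf over $0$ lies in the stable manifold of the origin.
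- Every open interval has an iterate under $f$ that contains $(0,1)$, and $f((0,1))\supset(-1,0)$.
- Almost every $\omega$ has a local unstable curve in $\Lambda$. Points of this curve approach the orbit of $\omega$ in backward time at a fixed exponential rate. Its trace on the section projects onto a nontrivial interval.

The symmetry $(x,y,z)\mapsto(-x,-y,z)$ preserves $\Lambda$ and hence $\mu$. So $\bar x=0$.

Suppose $x_-<0$, and let $\omega_*$ be generic for an ergodic measure with mean $x_-$. Its orbit does not converge to the origin, so it crosses the section over some point of $(-1,1)\setminus\{0\}$.

The iterates of any interval cover that point. Hence the unstable curve of almost every $\omega$ contains a point $\omega'$ whose orbit converges exponentially to a time shift of the orbit of $\omega_*$. Both inequalities in (11) follow, which proves (S).
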